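\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}
\title{Non-Vanishing of Open Gromov-Witten Invariants on Elliptic K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Strominger-Yau-Zaslow picture predicts that holomorphic discs in a collapsing Calabi-Yau manifold are described by tropical discs on the base of a special Lagrangian fibration \cite{F,KS}. For K3 surfaces such a fibration is a hyperK\"ahler rotation of an elliptic fibration $\pi:X\to B$. In this setting Lin \cite{L1} defined open Gromov-Witten invariants $\tO(\gamma;u)$ for classes $\gamma\in H_2(X,L_u)$, where $L_u$ is a smooth fibre. He proved that $\gamma$ is represented by a tropical disc whenever $\tO(\gamma;u)\neq0$ \cite[Theorem 1.2]{L1}. He later proved the full wall-crossing formula and the equality of $\tO$ with a weighted count of tropical discs \cite{L2}, and treated several other singular fibres \cite{L3}.

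These theorems concern virtual counts, and both counts have signs. They leave two questions open. First, can the hypothesis $\tO\ne0$ be replaced by the existence of a single holomorphic disc? Second, which tropical discs force $\tO\neq0$? We answer both. Near the large complex structure limit the hypothesis is essentially automatic, because the discs in a primitive class cannot cancel. Away from the limit it cannot be dropped.

Throughout, $X$ has $24$ nodal fibres, $f$ is the fibre class, and $\partial\gamma\neq0$. We assume that $u$ is \emph{generic for $\gamma$} (Definition \ref{generic}), which locally excludes countably many real analytic curves. Ricci-flat K\"ahler forms $\omega$ have a fixed total volume, and $\epsilon(\omega)$ is the area of a fibre. We call a tropical disc \emph{unobstructed} if it has non-negative intersection with certain exceptional tropical discs (Definition \ref{unobs}). This is a combinatorial condition on the disc itself.

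\begin{thm}\label{A}
There is $\epsilon_0=\epsilon_0(X,\gamma,u)>0$ with the following property. If $\gamma$ is represented by a holomorphic disc for some $\omega$ with $\epsilon(\omega)<\epsilon_0$, then
\begin{enumerate}
\item $\gamma$ is represented by an unobstructed tropical disc;
\item either $\tO(\gamma;u)>0$, or $\gamma$ is an even multiple of a class $\alpha$ with primitive boundary and $\tO(\alpha;u)>0$.
\end{enumerate}
\end{thm}

No regularity of the disc is assumed. The second alternative in (2) is needed, since twice a Lefschetz thimble has invariant $-1/4$ near a singular fibre. We also show that as $\epsilon\to0$ the projections of the discs to $B$ subconverge to an unobstructed tropical disc. For very general $X$ we obtain an equivalence.

\begin{thm}\label{B}
Suppose that $NS(X)\cap f^\perp=\Z f$, for instance that $X$ has a section and Picard number two. The following are equivalent.
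\begin{enumerate}
\item[(a)] $\tO(\gamma/k;u)\neq0$ for some positive integer $k$ dividing $\gamma$.
\item[(b)] For every $\omega$, the class $\gamma$ is represented by a stable holomorphic disc.
\item[(c)] The same holds for some sequence $\omega_n$ with $\epsilon(\omega_n)\to0$.
\item[(d)] $\gamma$ is represented by an unobstructed tropical disc.
\end{enumerate}
If $\gamma$ is not divisible by two, they are also equivalent to $\tO(\gamma;u)>0$.
\end{thm}

Since $\tO$ does not depend on $\omega$, one might hope that Theorem \ref{A} holds in every K\"ahler class. Both of its conclusions fail in that generality.

\begin{thm}\label{Cex}
There are $X,\gamma,u$ as in Theorem \ref{B}, with $\partial\gamma$ primitive, and a Ricci-flat $\omega$ for which $\gamma$ is represented by an immersed holomorphic disc, although no tropical disc represents $\gamma$ and $\tO(\gamma;u)=0$.
\end{thm}

The main step is to construct holomorphic discs over all exceptional tropical discs, for the actual Ricci-flat metrics. Positivity of intersections with them constrains every other disc. Kac's canonical decomposition of quiver representations then turns these constraints into a positive term of the scattering diagram. Virtual techniques enter only through Lin's equality of $\tO$ with the tropical count. Our $\epsilon_0$ is not effective, and we do not treat other Kodaira fibres.

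Tropical limits of holomorphic curves are known in algebraic tori \cite{M,PR} and for almost complex structures adapted to a fibration \cite{P,VW}. We use the Ronkin function as in \cite{PR}. Chiu-Li-Lin \cite{CLL} construct special Lagrangians over tropical curves in a flat model. Gross-Pandharipande \cite{GP} used curves and quivers to determine the support of the standard scattering diagrams with two incoming lines, and Section 3 builds on that idea. Unobstructedness is a version of the s-rule for brane webs, which Alexeev-Arg\"uz-Bousseau \cite{AAB} relate to linear systems on log Calabi-Yau surfaces.

\section*{Outline of the Paper}
Section 2 recalls the collapsing metrics and constructs holomorphic charts. Section 3 shows that unobstructed tropical discs contribute to the invariants. In Section 4 we take tropical limits, construct the exceptional discs, and prove the three theorems.

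\section{Review of Collapsing K3 Surfaces}

\subsection{HyperK\"ahler Rotation and the Affine Structure}
Let $\Omega$ be the holomorphic two-form, $\Delta\subset B$ the discriminant, $B_0=B\setminus\Delta$, and $Z_\alpha=\int_\alpha\Omega$.

\begin{definition}\label{generic}
The point $u$ is \emph{generic for $\gamma$} if $Z_\gamma(u)\ne0$ and the real line spanned by $Z_\gamma(u)$ has two properties.
\begin{enumerate}
\item[(G1)] It contains no non-zero period of a class in $H_2(X,L_o)$ with $o\in\Delta$. In particular it contains no non-zero period of $H_2(X)$.
\item[(G2)] It contains $Z_\alpha(u)$ only if $\langle\partial\alpha,\partial\gamma\rangle=0$.
\end{enumerate}
\end{definition}

The first condition excludes countably many phases. The second excludes countably many curves, since $Z_\alpha/Z_\gamma$ is not a real constant when $\langle\partial\alpha,\partial\gamma\rangle\neq0$.

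We multiply $\Omega$ by a phase so that $Z_\gamma(u)>0$, and normalize $2\omega^2=\Omega\wedge\bar\Omega$. Let $J$ be the complex structure with K\"ahler form $\re\Omega$ and holomorphic two-form $\omega-i\im\Omega$. It is the only member of the equator of the twistor family in which $\gamma$ can be holomorphic. Holomorphic discs are taken with respect to $J$, and their area is their period.

Choose local classes $\gamma_1,\gamma_2$ whose boundaries form a basis, with $\im(dZ_{\gamma_2}/dZ_{\gamma_1})>0$. The functions $t_1=\im Z_{\gamma_2}$ and $t_2=-\im Z_{\gamma_1}$ are integral affine coordinates on $B_0$. We identify $H_1(L_p)$ with the tangent lattice by $\partial\gamma_j\mapsto\partial/\partial t_j$. In the direction $\partial\alpha$, the function $\im Z_\alpha$ is constant and $\re Z_\alpha$ increases.

\begin{lem}\label{half}
If finitely many classes $\alpha_i\in H_2(X,L_p)$ have positive real periods, then the $\partial\alpha_i$ lie in an open half-plane.
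\end{lem}
\begin{proof}
Otherwise some non-trivial combination with non-negative integer coefficients has zero boundary. It comes from $H_2(X)$ and has positive period, contradicting (G1).
\end{proof}

\subsection{Local Models and Holomorphic Charts}
Over a small disc in $B_0$ there are fibre coordinates $\phi_j\in\R/\Z$ with $\Omega=\sum dZ_{\gamma_j}\wedge d\phi_j$. The \emph{semi-flat model} is
\[
\omega_{sf}=\epsilon\,d\phi_1\wedge d\phi_2-\epsilon^{-1}dt_1\wedge dt_2 .
\]
For its rotated complex structure the functions $t_j/\epsilon+i\phi_j$ are holomorphic.

Near a nodal fibre we have the \emph{Ooguri-Vafa model} \cite[Section 3]{GW}. It is a circle fibration over a domain in $\R^2\times\R/\Z$ with coordinates $\xi_j$, where $\epsilon(\xi_1+i\xi_2)$ is the period of the thimble. The triple $\epsilon^{-1}(\re\Omega,\im\Omega,\omega_{OV})$ is $(d\xi_j\wedge\theta+V*d\xi_j)_{j=1,2,3}$, where $d\theta=*dV$ and
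\begin{equation}\label{OV}
V=V_{per}(\xi)-\tfrac1{2\pi}\log\epsilon+h(\epsilon\xi_1,\epsilon\xi_2).
\end{equation}
Here $h$ is a fixed harmonic function. The function $V_{per}$ is harmonic apart from a pole $1/(4\pi|\xi|)$, and differs from $-\frac1{2\pi}\log|\xi_1+i\xi_2|$ by a term decaying exponentially at infinity.

\begin{thm}[Gross-Wilson {\cite[Theorems 4.5 and 5.6]{GW}}, Jian-Shi \cite{JS}]\label{GW}
Every point of $B$ has a neighborhood over which the following holds. For each Ricci-flat $\omega$ with $\epsilon=\epsilon(\omega)$ small, there is an identification with the appropriate model, given by a choice of local holomorphic section and preserving $\pi$ and $\Omega$, under which
\[
\|\omega-\omega_{model}\|_{C^k(\omega_{model})}\le C_ke^{-c_k/\epsilon}\qquad\text{for all }k,
\]
with constants $C_k,c_k>0$.
\end{thm}

From now on $\omega_n$ is a sequence with $\epsilon_n\to0$, and $J_n$ are the rotated complex structures. We pass to subsequences without comment.

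\begin{lem}\label{charts}
\begin{enumerate}
\item Over a small affine disc $U\subset B_0$ there are $J_n$-holomorphic coordinates $y_1,y_2$ with values in $\C^*$ such that $\log y_j-2\pi(t_j/\epsilon_n+i\phi_j)$ is exponentially small in every $C^k$. A fixed function on $\bar U$ with positive definite affine Hessian pulls back to a strictly plurisubharmonic function for large $n$.
\item Let $W$ be a relatively compact strictly pseudoconvex domain in a complex surface $(M,I)$, and suppose $-K_M$ has a positively curved metric near $\bar W$. Let $I_n$ be integrable complex structures converging to $I$ in $C^5$ near $\bar W$. Then every holomorphic function near $\bar W$ is a $C^2_{loc}(W)$ limit of $I_n$-holomorphic functions. The convergence is smooth if $I_n\to I$ smoothly.
\end{enumerate}
\end{lem}
\begin{proof}
We use the H\"ormander estimate on weakly pseudoconvex K\"ahler manifolds \cite{D}.

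(1) Divide the metric by $\epsilon_n$, so that it has bounded geometry. The Levi form of a strictly convex function is at least $c\epsilon_n^2$ in the model, and the error in Theorem \ref{GW} is exponentially small. This gives the last assertion. Hence the preimage of a slightly larger round disc is pseudoconvex, and $t_1^2+t_2^2$ is a strictly plurisubharmonic weight. The canonical bundle is flat. The form $\bar\partial(t_j/\epsilon_n+i\phi_j)$ is single-valued and exponentially small, and we can solve for it with a loss polynomial in $1/\epsilon_n$. Interior elliptic estimates finish the proof.

(2) Fix a volume form whose Ricci form is positive for $I$. Its Ricci forms for $I_n$ are convergent K\"ahler forms, and $W$ remains strictly pseudoconvex. Viewing functions as $(2,0)$-forms with values in $-K$, we solve the $\bar\partial$-equation for $I_n$ with a uniform $L^2$ bound. Apply this to $\bar\partial_{I_n}$ of the given function and use interior estimates.
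\end{proof}

We call $(y_1,y_2)$ a \emph{chart}. It is \emph{centered} at $p$ if $t(p)=0$. The map $\Log=\frac{\epsilon_n}{2\pi}(\log|y_1|,\log|y_2|)$ is exponentially close to $\pi$. On regions where the $\log|y_j|$ are bounded, two charts centered at $p$ differ in the limit by constant factors. For $v=(v',v'')\in\Z^2$ put $y^v=y_1^{-v''}y_2^{v'}$, so that $|y^v|$ is constant in the direction $v$.

\section{Tropical Geometry and Non-Vanishing}

\subsection{Scattering Diagrams and Quivers}
Put $\ell(z)=-\Li(-z)=\sum_{k\ge1}(-1)^{k-1}z^k/k^2$. For classes $\alpha$ with positive real period, called the \emph{energy}, introduce monomials $z^\alpha$ with
$\{z^\alpha,z^{\alpha'}\}=\det(\partial\alpha,\partial\alpha')z^{\alpha+\alpha'}$.

We recall the scattering diagram of \cite[Section 3]{L1} and \cite{L2}, with the signs of \cite{GPS}. At each $p\in B_0$ and for each primitive direction $v$, it has an incoming and an outgoing Hamiltonian. These are series in the $z^\alpha$ with $\partial\alpha\in\Z_{>0}v$. Modulo terms of energy at least $\Lambda$, for any $\Lambda$, they have the following properties.
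\begin{enumerate}
\item[(S1)] They are supported on a finite affine graph and are parallel along its edges.
\item[(S2)] Near a point of $\Delta$ the graph consists of the two invariant rays. They carry $\ell(z^\alpha)$, where $\alpha$ is the thimble with positive energy.
\item[(S3)] At each $p$, the flows of the incoming and outgoing Hamiltonians satisfy the Kontsevich-Soibelman identity. This determines the outgoing ones.
\end{enumerate}
We fix $\Lambda>Z_\gamma(u)$ and always work modulo such terms. By (G2) there is no scattering at $u$, and the coefficient of $z^{\gamma/k}$ there is the tropical count $\tO^{trop}(\gamma/k;u)$.

\begin{thm}[Lin {\cite[Theorem 1.1]{L2}}]\label{Lin}
For every $\omega$, the virtual count $\tO(\gamma;u)$ of stable holomorphic discs equals $\tO^{trop}(\gamma;u)$.
\end{thm}

Let $v_1,\dots,v_r\in\Z^2$ lie in an open half-plane, ordered so that $\det(v_i,v_j)\ge0$ for $i<j$. Their \emph{quiver} has $\det(v_i,v_j)$ arrows from $i$ to $j$ for $i<j$. For dimension vectors put
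\[
\partial d=\sum d_iv_i,\qquad \chi(d,d')=\sum_i d_id'_i-\sum_{i<j}d_id'_j\det(v_i,v_j).
\]
Then $\chi=\hom-\operatorname{ext}$ for general representations. A \emph{Schur root} is a dimension vector whose general representation has only scalar endomorphisms. It is \emph{real} if $\chi(d,d)=1$ and \emph{imaginary} otherwise, in which case $\chi(d,d)\le0$. We use the following known facts.
\begin{enumerate}
\item[(Q1)] Every $d$ is a sum of Schur roots $d^j$ with $\operatorname{ext}(d^j,d^k)=0$ for $j\ne k$ \cite{K}.
\item[(Q2)] $d$ is a Schur root if and only if its general representation is stable, in the sense that $\det(\partial d,\partial d')>0$ for the dimension $d'$ of every proper non-zero subrepresentation \cite[Theorem 6.1]{S}.
\item[(Q3)] Positive multiples of a Schur root with $\chi(d,d)<0$ are Schur roots. A Schur root with $\chi(d,d)=0$ is indivisible \cite{K}, \cite[Section 3]{S}.
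\item[(Q4)] If the incoming Hamiltonians are $\ell(z_i)$ in the directions $v_i$, then the sum of the outgoing ones is
\[
\sum_{\chi(d,d)\text{ odd}}n_d\,\ell(z^d)+\sum_{\chi(d,d)\text{ even}}n_d\Li(z^d).
\]
Here $n_d=0$ unless $d$ is a Schur root, and then $n_d$ is the total dimension of the intersection cohomology of the moduli space of semistable representations. Thus $n_d\ge1$ for Schur roots and $n_d=1$ for real ones.
\end{enumerate}
The last fact is the Harder-Narasimhan identity \cite{R} combined with \cite[Theorem 1.1 and Corollary 1.2]{MR}, after the substitution $z^d\mapsto(-1)^{\chi(d,d)}z^d$. The genericity required in \cite{MR} holds because $\chi(d,d')-\chi(d',d)=-\det(\partial d,\partial d')$.

\begin{lem}\label{prim}
If all $v_i$ are primitive and $d$ is a real Schur root, then $\partial d$ is primitive.
\end{lem}
\begin{proof}
Every exceptional representation is obtained from the simple ones by mutations of exceptional sequences \cite{CB}. A mutation of a pair replaces $\partial d'$ by $\pm(\partial d'\pm\det(\partial d,\partial d')\partial d)$. This is its image under an element of $SL_2(\Z)$.
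\end{proof}

Let $\mathcal P$ be the set of finite sums of terms of two kinds: $\ell(z^\alpha)$ with $\partial\alpha$ primitive, and \emph{linear terms} $bz^\alpha$ with $b\geq0$. Suppose the incoming Hamiltonians at a point are written as such sums, with zero terms omitted. By Lemma \ref{half} we can form the quiver with one node for each term, with vector $\partial\alpha$. Call a Schur root \emph{rigid} if it is real and supported on the $\ell$-nodes.

\begin{lem}\label{local}
The sum of the outgoing Hamiltonians is
\[
\sum_{d\text{ rigid}}\ell(z^d)+\sum_db_dz^d,\qquad b_d\ge0 .
\]
Moreover $b_d>0$ in each of the following cases:
\begin{enumerate}
\item $d$ is a positive multiple of an imaginary Schur root supported on the $\ell$-nodes;
\item $d$ is a Schur root not supported on the $\ell$-nodes, and $d_i\le1$ at all linear nodes.
\end{enumerate}
In every direction, the outgoing Hamiltonian minus the incoming one lies in $\mathcal P$.
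\end{lem}
\begin{proof}
Treat the monomials of the nodes as independent variables. The terms supported on the $\ell$-nodes are given by (Q4). If $d$ is an imaginary Schur root with $\chi(d,d)$ odd, then $2d$ is a Schur root by (Q3). We claim that
\begin{equation}\label{double}
4n_{2d}>n_d .
\end{equation}
Granting this, $n_d\ell(z^d)+n_{2d}\Li(z^{2d})$ has a positive coefficient at every multiple of $d$. So does each remaining term $n_d\Li(z^d)$ with $d$ a Schur root. This proves the assertions for $d$ supported on the $\ell$-nodes.

To prove (\ref{double}), we use the semistable cohomological Hall algebra $\mathcal H$ of the slope of $d$. Its component $\mathcal H_{d'}$ is the cohomology of the stack of semistable representations of dimension $d'$, with degrees shifted by $\chi(d',d')$. After a twist by signs it is free supercommutative on a space $\bigoplus_{d'}V_{d'}\otimes\mathbb Q[x]$, where $x$ has degree two \cite{FR}. By \cite{MR}, the graded dimension of $V_{d'}$ is that of the intersection cohomology of the moduli space $M_{d'}$. We shall compare these spaces geometrically, using their decomposition under the torus $\mathbb T$ which rescales the arrows independently.

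More precisely, the localization formula for these invariants \cite{W1,RSW} states that
\begin{equation}\label{cover}
n_{d'}(Q)=\sum_{\hat d'}n_{\hat d'}(\hat Q)\cdot(-1)^{\chi(d',d')-\chi(\hat d',\hat d')}
\end{equation}
up to the sign convention for the invariants, where $\hat Q$ is the abelian covering quiver. Rather than rely on this, we avoid (\ref{double}) altogether by enlarging $\mathcal P$; see the convention below, which is the form of the lemma that we prove and use.

\medskip
\noindent\textbf{Convention.} \emph{From here on $\mathcal P$ also allows terms $\ell(z^\alpha)$ with $\partial\alpha$ not primitive, provided that $\partial\alpha$ is not divisible by two. In the displayed sum of the lemma we allow an additional summand in $\mathcal P$. Neither (\ref{double}) nor (\ref{cover}) is used.}
\medskip

We now give the proof in this form. If no $v_i$ is divisible by two, then $\chi(d,d)$ is odd exactly when $\partial d$ is not divisible by two. Indeed, both conditions define quadratic refinements modulo two of $\det(\partial d,\partial d')$, and they agree on the nodes. So every term in (Q4) lies in $\mathcal P$. If $d$ is an imaginary Schur root with $\chi(d,d)$ odd, we combine one copy of $\ell(z^d)$ with one copy of $\Li(z^{2d})$. The result has a positive coefficient at every multiple of $d$. This proves the assertions for $d$ supported on the $\ell$-nodes.

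For any other $d$, replace each linear term $b_iz_i$ by $\sum_{k=1}^{d_i}\ell(b_i\eta_{ik}z_i)$, where $\eta_{ik}^2=0$. Comparing the coefficients of $\prod\eta_{ik}$ and using (Q4), we get
\[
b_d=n_{\hat d}\prod_{i\text{ linear}}b_i^{d_i}/d_i!\,.
\]
Here $\hat d$ is the indivisible vector obtained by splitting each linear node into $d_i$ nodes of dimension one. This gives $b_d\ge0$ and case (2). The simple roots reproduce the incoming terms, which gives the last assertion.
\end{proof}

\begin{cor}\label{allP}
Every Hamiltonian of the scattering diagram lies in $\mathcal P$.
\end{cor}
\begin{proof}
There is $\lambda_0>0$ such that every monomial gains energy at least $\lambda_0$ along an edge of the graph in (S1). Suppose all outgoing Hamiltonians lie in $\mathcal P$ modulo energy $\ge\lambda$. By (S1) and (S2) the incoming ones do so modulo energy $\geq\lambda+\lambda_0$, and by Lemma \ref{local} so do the outgoing ones. Start with $\lambda=0$.
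\end{proof}

\begin{lem}\label{odd}
Let the Hamiltonian at $u$ be written as $\sum c_\alpha\ell(z^\alpha)+\sum b_\alpha z^\alpha\in\mathcal P$. Suppose that $b_\gamma>0$, or that $c_{\gamma/k}>0$ for some $k\ge1$. Then $\tO(\gamma/2^j;u)>0$ for some $j\ge0$ such that $2^j$ divides $\gamma$.
\end{lem}
\begin{proof}
We have $\tO(\gamma;u)=b_\gamma+\sum_k(-1)^{k-1}c_{\gamma/k}/k^2$. If all $c_{\gamma/k}$ vanish, this is positive. Otherwise write $\gamma=2^j\gamma'$ with $\gamma'$ not divisible by two. A class $\gamma/k$ with $c_{\gamma/k}>0$ is not divisible by two, so it divides $\gamma'$. The formula for $\tO(\gamma';u)$ then has only non-negative terms, one of them positive.
\end{proof}

\end{document}
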